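# A short proof of the Levit–Vigdorovich theorem on characters of virtually polycyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levit and Vigdorovich proved that every character of a virtually polycyclic group is induced from the FC-centre of the virtual Fitting subgroup of a quotient of a finite-index subgroup. We prove this using one maximal choice of a projection and one induction along a central series. Only textbook facts are used, and no case of the theorem is assumed. A supplement gives short proofs of their theorem on metabelian groups and of their stability criterion for virtually polycyclic groups.

## 1. Introduction

Groups are countable and discrete. We write $g^x=x^{-1}gx$ and $[g,x]=g^{-1}g^x$.

A *trace* on $G$ is a positive definite, conjugation-invariant function with value $1$ at the identity. A *character* is an extreme trace. If $H\le G$ has finite index and $\psi$ is a trace on $H$, the induced trace is
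$$
\operatorname{Ind}_H^G\psi\,(g)=\frac1{[G:H]}\sum_{t\in G/H}\widetilde\psi(g^t),
$$
where $\widetilde\psi$ is the extension of $\psi$ by zero. We identify traces on a quotient of $H$ with their pullbacks to $H$.

The subgroup $\operatorname{FC}(V)$ is the union of the finite conjugacy classes of a group $V$. For a virtually polycyclic group $L$, the subgroup $\operatorname{vFit}(L)$ is its largest virtually nilpotent normal subgroup.

**Theorem A** (Levit–Vigdorovich [LV]). *Let $\varphi$ be a character of a virtually polycyclic group $G$. There are a finite-index subgroup $H\le G$, a quotient $L=H/K$ and a character $\psi$ of $L$ such that*
$$
\varphi=\operatorname{Ind}_H^G\psi\qquad\text{and}\qquad \psi=0\ \text{ outside }\operatorname{FC}(\operatorname{vFit}(L)).
$$

Thus $\widetilde\psi$ is the extension by zero of an $H$-invariant trace on the preimage of $\operatorname{FC}(\operatorname{vFit}(L))$. In the terminology of [LV], $\varphi$ is induced from this subquotient.

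### Previous work

The nilpotent case goes back to Howe [Ho], with extensions by Kaniuth [K] and Carey–Moran [CM]. The only proof of Theorem A that I know of is the one in [LV]. It uses a Mackey-type theorem and Noetherian induction to reduce to "totally faithful" characters. It then proves vanishing separately on four classes of elements.

1. Elements of the virtual Fitting subgroup are treated using a lemma of Kaniuth on virtually nilpotent groups, Choquet decomposition, measurable choices of characters, and a finiteness theorem for extensions of characters.
2. Elements that do not centralize the centre of the Fitting subgroup are treated by an essential-freeness criterion of Bekka and de la Harpe.
3. Elements of infinite order modulo the virtual Fitting subgroup are treated using Mal'cev's nilpotent-by-abelian-by-finite theorem, stability groups of central series, and a relative form of a lemma of Bekka.
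4. The remaining elements are treated using the geometry of a crystallographic quotient.

### What is new

The contribution is the proof. A single statement, Lemma 3, replaces all four vanishing arguments. It says that a trace vanishes outside the *centralizer* of a torsion-free nilpotent normal subgroup, provided that the nontrivial elements of that subgroup's centre have no fixed vectors. The ambient group is arbitrary, and elements inside and outside the nilpotent subgroup are treated together. One maximal choice of a projection secures the hypothesis (Lemma 2). The subgroup $\operatorname{FC}(\operatorname{vFit}(L))$ is such a centralizer (Lemma 4).

None of the results listed in 1–4 is used, nor is Howe's theorem. The entire proof is in Section 2.

Several ideas are inherited. Lemma 1 is the classical Clifford–Mackey imprimitivity argument. Enlarging the kernel as far as possible is the idea behind the Noetherian induction in [LV]. Proving vanishing by averaging over conjugates, or by their orthogonality, is familiar from [Ho, CM, B]. The commutator calculation (2) is classical, and is also used by Eckhardt and Wu [EW] in their work on polycyclic group C\*-algebras.

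### Standard facts used

**(F1) The GNS construction** [BH, Chapter 11]. Every trace on $G$ has the form $\varphi(g)=\tau(u_g)$, where $u$ is a unitary representation on a Hilbert space $\mathcal H$ and $\tau=\langle\,\cdot\,\xi,\xi\rangle$ is a faithful tracial vector state on $M=u(G)''$. For any such data, $\varphi$ is a character if and only if $M$ is a factor. A nonzero corner $pMp$ of a factor is a factor [D, Part I, Chapter 2].

**(F2) The mean ergodic theorem.** If a unitary $U$ has no nonzero fixed vector, then $\frac1m\sum_{n=1}^mU^n\to0$ strongly.

**(F3)** The factors of the upper central series of a torsion-free nilpotent group are torsion-free [R, 5.2.19].

**(F4)** The class of virtually polycyclic groups is closed under subgroups and quotients. Its members satisfy the maximal condition on subgroups and are virtually torsion-free [R, §5.4].

In a finitely generated group, every finite-index subgroup contains a characteristic subgroup of finite index. So (F4) has two consequences.

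* **(a)** A finitely generated virtually nilpotent group has a characteristic torsion-free nilpotent subgroup of finite index.
* **(b)** An infinite virtually polycyclic group has an infinite abelian characteristic subgroup. Indeed, take the last nontrivial term of the derived series of a characteristic torsion-free polycyclic subgroup of finite index.

## 2. Proof of Theorem A

Let $\mathcal H,u,\xi,M,\tau$ be associated with $\varphi$ as in (F1), so that $M$ is a factor.

Call a nonzero projection $p\in M$ a *block* if each conjugate $u_gpu_g^*$ is equal or orthogonal to $p$. For example, $1$ is a block. Put
$$
H_p=\{g\in G: u_gpu_g^*=p\},\qquad K_p=\{g\in G:u_gp=p\}.
$$
The group $H_p$ acts on $p\mathcal H$, and $K_p$ is the kernel of this action.

**Lemma 1.** *If $p$ is a block, then $H_p$ has finite index in $G$, the function $\psi_p(h)=\tau(pu_h)/\tau(p)$ is a character of $H_p/K_p$, and $\varphi=\operatorname{Ind}_{H_p}^G\psi_p$.*

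*Proof.* The projections $u_tpu_t^*$, for $t\in G/H_p$, are orthogonal and have the same positive trace. Hence there are finitely many. Their sum is a nonzero central projection of $M$, so it equals $1$. In particular $\tau(p)=1/[G:H_p]$.

For $g\notin H_p$ we have $pu_gp=p(u_gpu_g^*)u_g=0$. Therefore the operators $pu_h$ with $h\in H_p$ generate the factor $pMp$, and $\psi_p$ is a character by (F1). It also follows that $\tau(pu_g)=\tau(pu_gp)=\tau(p)\widetilde\psi_p(g)$ for every $g\in G$. Thus
$$
\varphi(g)=\sum_{t\in G/H_p}\tau(u_tpu_t^*u_g)=\tau(p)\sum_{t\in G/H_p}\widetilde\psi_p(g^t).\qquad\square
$$

**Lemma 2.** *Choose a block $p$ for which $K_p$ is maximal. Let $A$ be an abelian normal subgroup of $H_p/K_p$. Then no element of $A\setminus\{1\}$ fixes a nonzero vector of $p\mathcal H$.*

*Proof.* For $B\le A$, let $q_B\le p$ be the projection onto the $B$-fixed vectors of $p\mathcal H$. These projections lie in the commutative von Neumann subalgebra of $pMp$ generated by $A$. Hence $q_Bq_{B'}=q_{BB'}$.

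Choose $B\le A$ maximal subject to $q_B\ne0$. We claim that $q=q_B$ is a block.

* If $g\notin H_p$, then $u_gqu_g^*\le u_gpu_g^*$, which is orthogonal to $q$.
* If $g\in H_p$, then $u_gqu_g^*=q_{B'}$, where $B'=gBg^{-1}$ is also maximal subject to $q_{B'}\neq0$. Either $B'=B$, or $BB'\supsetneq B$ and so $q_Bq_{B'}=0$.

This proves the claim. Now $K_q$ contains the preimage of $B$ in $H_p$, so maximality of $K_p$ forces $B=1$. Maximality of $B$ then gives $q_{\langle a\rangle}=0$ for every $a\in A\setminus\{1\}$. $\square$

**Lemma 3.** *Let $\rho$ be a unitary representation of any group $L$, and suppose that $\psi(g)=\langle\rho(g)\eta,\eta\rangle$ is a trace. Let $N$ be a torsion-free nilpotent normal subgroup of $L$. If no element of $Z(N)\setminus\{1\}$ fixes a nonzero vector, then $\psi$ vanishes outside the centralizer $C_L(N)$.*

*Proof.* Let $1=Z_0\le Z_1\le\cdots$ be the upper central series of $N$. Define the *height* of $c\in N$ to be the least $j$ with $c\in Z_j$. It suffices to prove the following by induction on $j\ge1$:

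> If $g\in L$, $x\in N$ and $c=[g,x]$ has height $j$, then $\psi(g)=0$.

Iterating $g^x=gc$ gives
$$
g^{x^n}=gc_n,\qquad c_n=[g,x^n]=c\,c^x\cdots c^{x^{n-1}}\in c^nZ_{j-1}. \tag{1}
$$
Since $Z_j/Z_{j-1}$ is torsion-free,
$$
c_n\text{ has height }j\text{ for every }n\ge1. \tag{2}
$$
The unit vectors $v_n=\rho(g^{x^n})\eta$ all satisfy $\langle v_n,\eta\rangle=\psi(g)$. It is therefore enough to show that $\frac1m\sum_{n=1}^m v_n\to0$.

If $j=1$, then $v_n=\rho(g)\rho(c)^n\eta$ by (1). The averages tend to zero by the hypothesis and (F2).

If $j\ge2$, then $c_n$ is not central in $N$, by (2). So some commutator $[c_n,y]$ with $y\in N$ has height between $1$ and $j-1$. By induction, $\psi(c_n)=0$. For all $k,n\ge1$ we get
$$
\langle v_{k+n},v_k\rangle=\psi\big((g^{x^k})^{-1}g^{x^{k+n}}\big)=\psi\big(c_n^{\,x^k}\big)=0 .
$$
The $v_n$ are thus orthonormal, and the $m$-th average has norm $m^{-1/2}$. $\square$

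**Lemma 4.** *Let $L$ be virtually polycyclic. Let $N\lhd L$ be a torsion-free nilpotent subgroup of finite index in $V=\operatorname{vFit}(L)$. Then $C_L(N)=\operatorname{FC}(V)$.*

*Proof.* Put $C=C_L(N)$, a normal subgroup of $L$. Let $A/Z(C)$ be an abelian characteristic subgroup of $C/Z(C)$. Then $A$ is nilpotent and normal in $L$. So $A\le V$, and $A\cap N$ has finite index in $A$. As $A\cap N\le Z(C)$, the group $A/Z(C)$ is finite. By (F4)(b), $C/Z(C)$ is finite.

Hence $C$ is virtually abelian, and $C\le V$. Its elements centralize the finite-index subgroup $N$ of $V$, so $C\le\operatorname{FC}(V)$.

Conversely, if $g\in V$ does not commute with some $x\in N$, then its conjugates $g^{x^n}$ are pairwise distinct by (2). So $g\notin\operatorname{FC}(V)$. $\square$

**Proof of Theorem A.** By the maximal condition, there is a block $p$ with $K_p$ maximal. Put $H=H_p$, $L=H_p/K_p$ and $\psi=\psi_p$. By Lemma 1, $H$ has finite index, $\psi$ is a character of $L$, and $\varphi=\operatorname{Ind}_H^G\psi$.

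By (F4)(a), $\operatorname{vFit}(L)$ has a torsion-free nilpotent subgroup $N$ of finite index that is normal in $L$. The trace $\psi$ is the matrix coefficient of the unit vector $p\xi/\|p\xi\|$ in the representation of $L$ on $p\mathcal H$. Lemma 2 with $A=Z(N)$ verifies the hypothesis of Lemma 3. So $\psi$ vanishes outside $C_L(N)$, which equals $\operatorname{FC}(\operatorname{vFit}(L))$ by Lemma 4. $\blacksquare$

**Remark.** The proof also gives the refinement in [LV] for *totally faithful* characters, meaning those not induced from a non-faithful character of a finite-index subgroup. For such a character, Lemma 1 shows that every $K_p$ is trivial. We may then take $p=1$, and $\varphi$ itself vanishes outside $\operatorname{FC}(\operatorname{vFit}(G))$.

## 3. Supplement: two companion theorems

This section is not needed for Theorem A. It shows that two other principal results of [LV] also have short proofs.

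### Metabelian groups

Write $\ker\varphi=\varphi^{-1}(1)$. This is a normal subgroup, and $\varphi$ descends to $G/\ker\varphi$.

**Theorem B** ([LV]). *Let $A$ be an abelian normal subgroup of $G$ with $G/A$ abelian, and let $\varphi$ be a character of $G$. There is a normal subgroup $E\ge A$ such that $\varphi$ vanishes outside $E$ and $\varphi|_E$ factors through $E/[E,E]$.*

*Proof.* We may assume that $\ker\varphi=1$. Put $C=C_G(A)$. We show that the abelian group $E=Z(C)$ works. Let $\varphi(g)\ne0$.

First, *any normal subgroup $S$ of $G$ consisting of commutators $[g,x]$ is trivial.* Indeed, in the notation of (F1), $\langle u_gu_s\xi,\xi\rangle=\varphi(gs)=\varphi(g)$ for all $s\in S$. The vector $v$ of least norm in the closed convex hull of $u(S)\xi$ is $S$-fixed. It is nonzero because $\langle u_gv,\xi\rangle=\varphi(g)$. The projection onto the $S$-fixed vectors is therefore a nonzero central projection of the factor $M$. So it equals $1$, and $S\le\ker\varphi=1$.

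The map $a\mapsto[g,a]$ is a homomorphism $A\to A$. It depends only on the coset $gA$, which is central in $G/A$, so its image is normal in $G$. The image is therefore trivial, and $g\in C$.

Since $[C,C]\le A\le Z(C)$, the map $x\mapsto[g,x]$ is now a homomorphism $C\to A$. It too depends only on $gA$, so its image is normal in $G$ and hence trivial. Thus $g\in Z(C)$. $\blacksquare$

### Hilbert–Schmidt stability

An action on a compact space has *dense periodic measures* if the finitely supported invariant probability measures are weak-\* dense among all invariant probability measures. Call a trace *profinite* if it is a pointwise limit of traces that factor through finite quotients.

**Theorem C.** *Let $G$ be virtually polycyclic. Suppose that every quotient $\Lambda$ of a finite-index subgroup of $G$ acts on the Pontryagin dual of $Z(\operatorname{vFit}(\Lambda))$ with dense periodic measures. Then every character of $G$ is profinite.*

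By Hadwin and Shulman [HS, Theorem 4 and Lemma 1], an amenable group is Hilbert–Schmidt stable if and only if each of its characters is a pointwise limit of normalized traces of finite-dimensional unitary representations. Every trace on a finite group is such a limit: approximate its convex weights on the characters by rationals. So Theorem C gives the stability criterion of [LV] for virtually polycyclic groups. If $G$ is virtually nilpotent, all the actions in the hypothesis are trivial. We thus recover their result that finitely generated virtually nilpotent groups are Hilbert–Schmidt stable. The nilpotent case was obtained independently in [ES].

We use two more textbook facts. Virtually polycyclic groups are residually finite [R, §5.4]. If $Z$ is central of finite index $m$ in $C$, then $c\mapsto c^m$ is a homomorphism $C\to Z$, namely the transfer [R, 10.1.3].

*Proof of Theorem C.* Take $L,\psi,N$ as in the proof of Theorem A. Put $V=\operatorname{vFit}(L)$, $C=C_L(N)\le V$ and $Z=Z(N)=C\cap N$. Then $Z$ is free abelian and central of finite index $m$ in $C$. Finite-index induction is continuous and preserves the property of factoring through a finite quotient. So it suffices to show that $\psi$ is profinite.

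As $L/N$ is residually finite, there is a finite-index normal subgroup $\Lambda$ of $L$ with $\Lambda\cap V=N$. Then $\operatorname{vFit}(\Lambda)=N$, so $\Lambda$ acts on the torus $\widehat Z$ with dense periodic measures. Also $[\Lambda,C]\le\Lambda\cap C=Z$, so $\Lambda$ acts trivially on $C/Z$.

*Step 1: represent $\psi|_C$ by an invariant measure.* Let $\Theta$ be the finite set of characters of $C/Z$, with trivial $\Lambda$-action. The formula
$$
f_{\theta,\chi}(c)=\theta(c)\,\chi(c^m)
$$
defines a continuous $\Lambda$-equivariant map from $\Theta\times\widehat Z$ to the traces on $C$.

Every character $\sigma$ of $C$ is in its image. Indeed, $Z$ acts by scalars in the factor of $\sigma$, say through $\omega\in\widehat Z$. Choose $\chi\in\widehat Z$ with $\chi^m=\omega$. Then $c\mapsto\sigma(c)\chi(c^m)^{-1}$ is a character that factors through $C/Z$.

By the Krein–Milman theorem, the compact convex set of probability measures $\mu$ on $\Theta\times\widehat Z$ with $\int f\,d\mu=\psi|_C$ is nonempty. The amenable group $\Lambda$ preserves this set, so it fixes some such $\mu$.

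*Step 2: approximate on $C$.* By the hypothesis, applied to each copy of $\widehat Z$, the measure $\mu$ is a limit of finitely supported $\Lambda$-invariant probability measures. We may take their supports to consist of torsion points. To see this, let $\chi$ have a finite orbit, with stabilizer $\Lambda_\chi$. The $\Lambda_\chi$-fixed points form a closed subgroup of a torus, and torsion points are dense in such a subgroup. So we can move $\chi$ slightly to a $\Lambda_\chi$-fixed torsion point, and move the rest of its orbit equivariantly.

Thus $\psi|_C$ is a limit of $\Lambda$-invariant traces, each factoring through $C/Z^k$ for some $k\ge1$, where $Z^k=\{z^k:z\in Z\}$. Since $\psi|_C$ is $L$-invariant, we may average these traces over $L/\Lambda$ and assume that they are $L$-invariant.

*Step 3: approximate on $L$.* Let $\sigma$ be one of these traces. It is an invariant trace on the finite normal subgroup $F=C/Z^k$ of the residually finite group $Q=L/Z^k$. Choose decreasing finite-index normal subgroups $D_i$ of $Q$ with trivial intersection and with $D_i\cap F=1$. Regard $F$ as a normal subgroup of $Q/D_i$, and extend $\sigma$ by zero to a trace on $Q/D_i$. Because $F$ is finite, $\bigcap_iFD_i=F$. These traces therefore converge on $Q$ to $\widetilde\sigma$.

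So each $\widetilde\sigma$ is a profinite trace on $L$. Since $\psi$ vanishes outside $C$, it is a limit of such traces, and hence is profinite. $\blacksquare$
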